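\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ima}{\mathop{\rm Im}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\ecm}{\,e\,\mathrm{cm}}

\begin{document}

\title{Electric Dipole Moment due to Light Majorana Neutrinos\\
and Planck Scale Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the two-loop electric dipole moments that three light Majorana
neutrinos induce for the charged leptons, at leading order in $1/M_W^2$.
Earlier estimates of this contribution contain a GIM factor $m_\tau^2/M_W^2$.
We show that this factor is absent. The cancellation between the charged
leptons leaves a double logarithm, which we obtain in closed form and which
comes entirely from longitudinal $W$ exchange. The electron moment $d_e$ is
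seven orders of magnitude larger than the accepted formula gives. It reaches
$3\times10^{-75}\ecm$ for hierarchical masses, and it is at most
$2\times10^{-71}\ecm$ for any mixing and any masses allowed by tritium decay.
We express $d_e$ directly through the neutrino mass matrix and bound the effect
of a Planck scale dimension-5 operator to all orders in its coefficient. For
degenerate neutrinos with bimaximal mixing we give the Planck scale shift
explicitly. The change of the solar angle does not enter it at first order.
\end{abstract}

\section{Introduction}

The electric dipole moment (EDM) of the electron is among the most sensitive
tests of CP violation \cite{PR}. The experimental limit is \cite{JILA}
\begin{equation}
|d_e|<4.1\times10^{-30}\ecm .
\end{equation}
The quark mixing phase contributes to $d_e$ only from four loops on. The phases
of Majorana neutrinos contribute already at two loops \cite{NN}. The EDM of the
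lepton $\ell_\alpha$ and the charged current are defined by
\begin{equation}
\mathcal L_d=-\frac i2 d_\alpha\,\bar\ell_\alpha\sigma^{\mu\nu}\gamma_5
\ell_\alpha F_{\mu\nu},\qquad
\mathcal L_{CC}=\frac g{\sqrt2}W^-_\mu\,\bar\ell_\alpha\gamma^\mu P_L
U_{\alpha i}\nu_i+{\rm h.c.}
\end{equation}
Here $U$ is a unitary $3\times3$ matrix, and the neutrino mass matrix is
$\M=U^*{\rm diag}(m_i)U^\dagger$. The relevant CP violating factor is
\begin{equation}\label{J}
J^{\alpha\beta}_{ij}=\Ima\,(U_{\alpha i}U_{\beta i}U^*_{\beta j}U^*_{\alpha j}),
\qquad J^{\alpha\beta}_{ji}=-J^{\alpha\beta}_{ij},\qquad
\sum_\beta J^{\alpha\beta}_{ij}=0 ,
\end{equation}
where $\beta$ labels the internal charged lepton.

Ng and Ng \cite{NN} identified the two-loop diagram and estimated
$d_e\le10^{-32}\ecm$ for neutrino masses up to the weak scale. Koranga
\cite{K} combined their formula with the flavour blind Planck scale operator
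of \cite{VNB,KNU}, for neutrinos of mass 2 eV with bimaximal mixing. He quoted
the same bound, taking the loop function to be of order one, and argued that
the shift of $\theta_{12}$ changes $d_e$. The loop functions have been
calculated for heavy neutrinos by Archambault, Czarnecki and Pospelov
\cite{ACP} and by Abada and Toma \cite{AT}. In that regime the mass of the
internal charged lepton can be neglected.

For three light neutrinos this approximation gives zero, by the last relation
in (\ref{J}). The closest earlier work on this case is that of de Gouv\^ea and
Gopalakrishna \cite{dGG}. As in \cite{NN}, they expand the loop function in
powers of $m_\beta^2/M_W^2$, and they obtain
\begin{equation}\label{old}
d_e\sim\frac{eG_F^2m_e}{(16\pi^2)^2}\sum_\beta\sum_{i<j}J^{e\beta}_{ij}\,m_im_j\,
\frac{m_i^2-m_j^2}{M_W^2}\,\frac{m_\beta^2}{M_W^2},
\end{equation}
with an uncalculated coefficient. The spurion analysis of Smith and Touati
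\cite{ST} has the same flavour structure and leads to the sum rule
$\sum_\alpha d_\alpha/m_\alpha=0$.

We show that (\ref{old}) misses the leading term, which is not analytic in
$m_\beta^2$. For the electron that term is
\begin{equation}\label{main}
\boxed{\;d_e=-\kappa\sum_{\beta=\mu,\tau}\ \sum_{i<j}J^{e\beta}_{ij}\,m_im_j
\left[\phi_\beta(m_i^2)-\phi_\beta(m_j^2)\right],\qquad
\kappa=\frac{eG_F^2m_e}{16\pi^4M_W^2},\;}
\end{equation}
where $e>0$ and
\begin{equation}\label{phi}
\phi_\beta(z)=z\left[\Big(r_\beta+\frac32\Big)\Big(\ln\frac{m_e^2}{z}-1\Big)
+\frac{r_\beta^2}2-\frac{\pi^2}6-\frac74\right],\qquad
r_\beta=\ln\frac{m_\beta^2}{m_e^2}.
\end{equation}
The two-loop terms left out are smaller by $m_\tau^2/M_W^2$, $m_e^2/m_\mu^2$ or
$m_i/m_e$, up to logarithms. To our knowledge this is the first calculation of
the loop function for light neutrinos.

The quantity calculated is the one estimated in \cite{K,dGG}: the two-loop EDM
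in the Standard Model with a Majorana mass matrix. The heavy physics that
generates $\M$ may add a model dependent term through dimension-6 operators,
and that term is typically much larger \cite{ACP,dGG}.

Section 2 derives (\ref{main}), its analogue for the muon and the tau, and the
Planck scale correction. Section 3 contains the numerical results, and
Section 4 the conclusions.

\section{Two-Loop Dipole Moment and its Correction due to Planck Scale Effects}

We use the unitary gauge and a constant external field $F_{\mu\nu}$, kept to
first order, in the operator method of Schwinger \cite{Sch}. This includes all
attachments of the photon at once. Let $\Pi_\mu=i\partial_\mu+eA_\mu$, so that
$[\Pi_\mu,\Pi_\nu]=ieF_{\mu\nu}$. We identify a symmetrically ordered operator
$h(\Pi)$ with the function $h(p)$. With $\partial^\mu=\partial/\partial p_\mu$,
\begin{equation}\label{comm}
h_1(\Pi)h_2(\Pi)=h_1h_2+\frac{ie}2F_{\mu\nu}\,\partial^\mu h_1\,\partial^\nu h_2,
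\qquad [\Pi_\mu,h(\Pi)]=ieF_{\mu\nu}\,\partial^\nu h ,
\end{equation}
up to $O(F^2)$.

A self-energy diagram that begins and ends with a charged current vertex adds
$\bar\ell_\alpha\Gamma\ell_\alpha$ to the Lagrangian. The operator $\Gamma$ is
a combination of the CP even structures $\slashed pP_L$ and
$\gamma^\mu\tilde F_{\mu\nu}p^\nu P_L$ and of one CP odd structure,
\begin{equation}\label{b}
\Gamma_{\rm odd}=e\,b(p^2)\,\gamma^\mu F_{\mu\nu}p^\nu P_L,\qquad
d_\alpha=\tfrac12\,e\,m_\alpha\,b(m_\alpha^2).
\end{equation}
The second equation follows in the rest frame. There $F_{k0}=-E^k$,
$\gamma^kP_L\to-\sigma^k/2$ and
$\mathcal L_d\to d_\alpha\,\vec\sigma\cdot\vec E$.

\paragraph{The diagrams.}
A CP transformation replaces $U$ by $U^*$, so only the imaginary part of the
flavour factor of a diagram contributes. The $Z$ and Higgs couplings are
diagonal in the mass basis and do not contain $U$. The one-loop EDM therefore
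vanishes for all values of the parameters, and their counterterms contribute
nothing. At two loops a complex factor needs four charged current vertices on
the open fermion line,
$\ell_\alpha\to\nu_j\to\ell^\pm_\beta\to\nu_i\to\ell_\alpha$. The exchange
$i\leftrightarrow j$ conjugates this factor. Hence a diagram whose integrand is
symmetric in $m_i,m_j$ drops out. The two $W$ lines can be nested, consecutive
or crossed.

If they are nested, the inner loop is the self-energy of a neutral particle in
a constant field, and it conserves momentum. Both neutrinos then carry the same
momentum $k$. Their masses enter through $(k^2-m_i^2)^{-1}(k^2-m_j^2)^{-1}$,
multiplied by $1$ or by $m_im_j$. This is symmetric.

If they are consecutive, the flavour factor is real unless $\beta\ne\alpha$.
Each loop has the CP even form
$[u_i(\slashed\Pi^2)\slashed\Pi+\tilde u_i\gamma^\mu\tilde F_{\mu\nu}p^\nu]P_L$.
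Joining two of them by the $\ell_\beta$ propagator gives
\[
\frac{\slashed\Pi^2}{\slashed\Pi^2-m_\beta^2}
\left[u_iu_j\slashed\Pi+(u_i\tilde u_j+u_j\tilde u_i)
\gamma^\mu\tilde F_{\mu\nu}p^\nu\right]P_L ,
\]
which is again symmetric. Cancellations of this kind go back to Shabalin
\cite{Sh}; see also \cite{FHT}.

There remains the crossed diagram of \cite{NN}. Let $k_i,k_j$ be the neutrino
momenta, $q=k_i+k_j$ and $D_i=k_i^2-m_i^2$, and write
$\int_k=\int d^4k/(2\pi)^4$. Let $iG^{\mu\nu}$ be the $W$ propagator in the
field, and $iP_L\gamma_\lambda S^\lambda$ the left-handed $\ell_\beta$
propagator:
\begin{equation}
G^{\mu\nu}(P)=\frac{g^{\mu\nu}-P^\mu P^\nu/M_W^2}{M_W^2-P^2}+O(F),\qquad
S^\lambda(l)=\frac{l^\lambda}{l^2-m_\beta^2}+O(F).
\end{equation}
The $O(F)$ term of $S^\lambda$ is a multiple of
$\tilde F^{\lambda\nu}l_\nu/(l^2-m_\beta^2)^2$. The chiral projectors select
the mass term of each neutrino propagator. The vertices and propagators supply
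$i^9=i$ to $i\Gamma$. The line $\ell_\beta$ runs against the fermion flow,
which reverses the signs of its two vertices and of $S^\lambda$. Thus
\begin{equation}\label{Gamma}
\Gamma=-\frac{g^4}4\sum_{\beta,i,j}U_{\alpha i}U_{\beta i}U^*_{\beta j}
U^*_{\alpha j}\,m_im_j\int_{k_i}\int_{k_j}\frac{N P_L}{D_iD_j},
\end{equation}
\begin{equation}\label{N}
N=G^{\rho\sigma}(\Pi-k_i)\,S^\lambda(\Pi-q)\,G^{\mu\nu}(\Pi-k_j)\;
\gamma_\rho\gamma_\mu\gamma_\lambda\gamma_\sigma\gamma_\nu .
\end{equation}

By (\ref{J}), two subtractions leave $\Gamma_{\rm odd}$ unchanged. We
antisymmetrize the integrand in $m_i,m_j$, and we subtract its value at
$m_\beta=m_\alpha$. The first lowers the overall degree of $1/(D_iD_j)$ to
$-6$. The second lowers the degree of $S^\lambda$ to $-3$. The degree of
divergence is then at most $-1$ overall, $-1$ when one neutrino momentum is
held fixed, and $-2$ when $q$ is held fixed. So $\Gamma_{\rm odd}$ is
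ultraviolet finite, and the Dirac algebra can be done in four dimensions.

\paragraph{Expansion in the $W$ mass.}
We apply the large mass expansion \cite{Sm} to the scalar integral $b$, with
dimensional regularization for the separate terms. It states that the
asymptotic series for $M_W\to\infty$ is a sum over the subgraphs that contain
all $W$ lines and are one-particle irreducible in the light lines. Each
subgraph is Taylor expanded in its light masses and external momenta. We call
the lines outside it soft. There are the following cases.
\begin{enumerate}
\item No line is soft. The term is a power series in $m_i^2,m_j^2,m_\beta^2$.
The two subtractions leave a factor $(m_i^2-m_j^2)(m_\beta^2-m_\alpha^2)$.
\item One neutrino is soft. Its tadpole integral is proportional to its squared
mass. The rest is a power series in $m_\beta^2$, so the second subtraction
leaves a factor $m_\beta^2-m_\alpha^2$.
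\item Only $\ell_\beta$ is soft. The subgraph is a power series in
$m_i^2,m_j^2$ and gives a factor $m_i^2-m_j^2$. By (\ref{comm}) the soft
integrand is a polynomial times $S^\lambda$ or $\partial^\nu S^\lambda$. Its
terms even in $l$ have mass dimension at least $-2$, so the tadpole is
proportional to $m_\beta^2$.
\item All three lepton lines are soft.
\end{enumerate}
Since $b$ has mass dimension $-2$, cases 1--3 are of order
$g^4m_im_j(m_i^2-m_j^2)m_\tau^2/M_W^8$, up to logarithms. This is the order of
(\ref{old}). Case 4 starts at a lower power.

In case 4 both $W$ propagators are expanded,
\begin{equation}\label{Gexp}
G^{\mu\nu}(P)=\frac{g^{\mu\nu}}{M_W^2}
+\frac{g^{\mu\nu}P^2-P^\mu P^\nu+c\,F^{\mu\nu}}{M_W^4}+\dots
\end{equation}
The constant $c$ contains the magnetic moment of the $W$. Put $k_i=q/2+k$,
$k_j=q/2-k$ and $R=\Pi-q/2$. The exchange of $m_i$ and $m_j$ is then equivalent
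to $k\to-k$, so we need the part of $N$ that is odd in $k$. The term of order
$M_W^{-4}$ and the terms with $c$ do not depend on $k$ and drop out. With
$\gamma^\mu\gamma_\lambda\gamma_\sigma\gamma_\mu=4g_{\lambda\sigma}$,
$P_i=R-k$ and $P_j=R+k$, the other terms of order $M_W^{-6}$ are
\[
\frac4{M_W^6}\left[P_i^2\,\slashed S+\slashed S\,P_j^2
-\slashed P_i\,(P_i\cdot S)-(S\cdot P_j)\,\slashed P_j\right].
\]
Their odd part is a sum of commutators,
\begin{equation}\label{Nodd}
\frac4{M_W^6}\Big\{-2\gamma_\lambda\,[k\cdot\Pi,S^\lambda]
+\slashed k\,[\Pi_\lambda,S^\lambda]+[\slashed\Pi,k\cdot S]\Big\}.
\end{equation}
Each is already of first order in $F$, so the free $S^\lambda$ can be used.
With the two subtractions, the integral of (\ref{Nodd}) over $D_iD_j$ also has
negative degree in every direction and converges in four dimensions.

The free $S^\lambda$ is the gradient of $\frac12\ln(m_\beta^2-l^2)$. Therefore
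$\partial^\nu S^\lambda$ is symmetric, and the second commutator vanishes by
(\ref{comm}). For the first, consider
\begin{equation}
T^{\mu\lambda}(p)=\int_q\int_k\frac{k^\mu S^\lambda(p-q)}{D_iD_j}.
\end{equation}
This tensor depends on one vector only, so it is symmetric. Then
$\partial^\nu T^{\mu\lambda}$ is symmetric both in $\mu\lambda$ and in
$\nu\lambda$, hence totally symmetric. The first commutator integrates to a
multiple of $F_{\mu\nu}\partial^\nu T^{\mu\lambda}=0$.

Only the third commutator survives. It comes from the longitudinal term
$P^\mu P^\nu$ in (\ref{Gexp}). With $t(p^2)=T^\lambda{}_\lambda$, it integrates
to $[\slashed\Pi,t]=2ie\,t'(p^2)\gamma^\mu F_{\mu\nu}p^\nu$. As $t$ is
antisymmetric in $i,j$, the flavour sum in (\ref{Gamma}) becomes
$2i\sum_{i<j}J^{\alpha\beta}_{ij}$. Using $g^4=32G_F^2M_W^4$ and (\ref{b}), we
find
\begin{equation}\label{dt}
d_\alpha=\frac{64\,eG_F^2m_\alpha}{M_W^2}\sum_\beta\sum_{i<j}
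J^{\alpha\beta}_{ij}\,m_im_j\,t'(m_\alpha^2).
\end{equation}

\paragraph{The loop function.}
Let $B(q^2)=\int_k(D_iD_j)^{-1}$. We use
$2k\cdot q=D_i-D_j+m_i^2-m_j^2$ and
$\int_k(D_i^{-1}-D_j^{-1})=(m_i^2-m_j^2)B(0)$. With a Feynman parameter $y$
these give
\begin{equation}\label{V}
\int_k\frac{k^\mu}{D_iD_j}
=q^\mu(m_i^2-m_j^2)\frac{B(q^2)-B(0)}{2q^2}
=\frac{i\,q^\mu(m_i^2-m_j^2)}{32\pi^2}\int_0^1dy\int_{s_y}^\infty
\frac{ds}{s(s-q^2)},
\end{equation}
where $s_y=m_i^2/(1-y)+m_j^2/y$. The remaining integral has one loop. Let
$\Delta=(1-x)s+xm_\beta^2-x(1-x)p^2$ and shift $q\to q+xp$. Then
\begin{equation}\label{I}
\int_q\frac{q\cdot(p-q)}{(q^2-s)\,[(p-q)^2-m_\beta^2]}
=\frac i{16\pi^2}\int_0^1dx\,\big[2\Delta-x(1-x)p^2\big]\ln\Delta+\dots
\end{equation}
The dots stand for a linear function of $p^2$, $s$ and $m_\beta^2$. Its
derivative in $p^2$ does not depend on $\beta$ and cancels in (\ref{dt}). The
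derivative of the integrand is $-3x(1-x)\ln\Delta+x^2(1-x)^2p^2/\Delta$, again
up to a term independent of $\beta$. On shell,
\begin{equation}
\Delta=(1-x)(s+w),\qquad w=\frac{x\,m_\beta^2}{1-x}-x\,m_\alpha^2-i0 ,
\end{equation}
and for the same reason we may replace $\ln\Delta$ by $\ln(1+w/s)$. The $s$
integral is now elementary. It gives
$t'=-\frac14(m_i^2-m_j^2)\F^{\alpha\beta}_{ij}/(16\pi^2)^2$, with
\begin{equation}\label{F}
\F^{\alpha\beta}_{ij}=-\int_0^1\!dx\int_0^1\!dy\left[6x(1-x)\,
\Li\Big(-\frac w{s_y}\Big)+2x^2(1-x)\frac{m_\alpha^2}{w}
\ln\Big(1+\frac w{s_y}\Big)\right].
\end{equation}
The EDM of any charged lepton is therefore
\begin{equation}\label{general}
d_\alpha=-\frac{eG_F^2m_\alpha}{16\pi^4M_W^2}\sum_\beta\sum_{i<j}
J^{\alpha\beta}_{ij}\,m_im_j\,(m_i^2-m_j^2)\,\F^{\alpha\beta}_{ij}.
\end{equation}

For light neutrinos the integrals can be finished. We write
$-\Li(-z)=\frac12\ln^2z+\frac{\pi^2}6+\Li(-1/z)$ and
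$\ln(1+z)=\ln z+\ln(1+1/z)$ with $z=w/s_y$. In each formula the last term
vanishes with the neutrino masses. For the electron
$w\ge m_e^2x^2/(1-x)$ for every $\beta$. The inequalities
$\ln(1+u)\le\sqrt u$ and $|\Li(-u)|\le2\sqrt u$ then show that these terms
contribute $O(\max(m_i,m_j)/m_e)$ to $\F$. Define
\begin{equation}\label{mbar}
\ln\bar m^2=\int_0^1dy\,\ln s_y
=1+\frac{m_i^2\ln m_i^2-m_j^2\ln m_j^2}{m_i^2-m_j^2},\qquad
L_\beta=\ln\frac{m_\beta^2}{\bar m^2}.
\end{equation}
Omitting once more a term independent of $\beta$, we have
\begin{equation}
\F^{\alpha\beta}_{ij}=\int_0^1dx\left[3x(1-x)\ln^2\frac w{\bar m^2}
-2x^2(1-x)\frac{m_\alpha^2}w\ln\frac w{\bar m^2}\right].
\end{equation}
For $m_\beta\gg m_\alpha$, $\beta=\alpha$ and $m_\beta\ll m_\alpha$, the
variable $w$ equals $m_\beta^2x/(1-x)$, $m_\alpha^2x^2/(1-x)$ and
$-xm_\alpha^2-i0$ respectively. With the weight $6x(1-x)$, the averages of
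$\ln x$, $\ln^2x$ and $\ln x\ln(1-x)$ are $-\frac56$, $\frac{19}{18}$ and
$\frac{37}{18}-\frac{\pi^2}6$. Also
$\int_0^1(1-x)^2\ln[x^2/(1-x)]\,dx=-\frac{10}9$. Hence
\begin{equation}\label{cases}
\F^{\alpha\beta}_{ij}=
\begin{cases}
\frac12L_\beta^2+\frac{\pi^2}6-1, & m_\beta\gg m_\alpha,\\[3pt]
\frac12L_\alpha^2-\frac32L_\alpha+\frac{\pi^2}3+\frac34, & \beta=\alpha,\\[3pt]
\frac12(L_\alpha-i\pi)^2-\frac12(L_\alpha-i\pi)+\frac14, & m_\beta\ll m_\alpha .
\end{cases}
\end{equation}
The imaginary part in the last line reflects the decay
$\ell_\alpha\to\ell_\beta\nu\nu$. For the muon and the tau the energy shift is
given by the real part.

For the electron we eliminate $J^{ee}_{ij}$ with (\ref{J}). For
$\beta=\mu,\tau$,
\begin{equation}\label{diff}
\F^{e\beta}_{ij}-\F^{ee}_{ij}=\Big(r_\beta+\frac32\Big)L_e+\frac{r_\beta^2}2
-\frac{\pi^2}6-\frac74
=\frac{\phi_\beta(m_i^2)-\phi_\beta(m_j^2)}{m_i^2-m_j^2},
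\end{equation}
where the last step uses (\ref{mbar}). This completes the derivation of
(\ref{main}).

\paragraph{The Planck scale correction.}
Let $H=\M^\dagger\M$, so that
$\M\phi_\beta(H)=U^*{\rm diag}\big(m_i\phi_\beta(m_i^2)\big)U^\dagger$. The sums
over $i$ and $j$ in (\ref{main}) factorize, and
\begin{equation}\label{matrix}
d_e=\kappa\sum_{\beta=\mu,\tau}\Ima\Big\{\M^*_{e\beta}\,
\big[\M\,\phi_\beta(H)\big]_{e\beta}\Big\}.
\end{equation}
No mixing angle appears here, and a constant can be added to $\phi_\beta$
without effect. The Planck scale operator changes the mass matrix $\M_0$ to
\cite{VNB}
\begin{equation}
\M=\M_0+\mu_P\lambda,\qquad \mu_P=\frac{v^2}{M_{Pl}}=2.5\times10^{-6}\ {\rm eV},
\end{equation}
with all $\lambda_{\alpha\beta}=1$ if gravity is flavour blind. The resulting
shifts of the mixing angles have mass squared differences in their
denominators. The shift of $d_e$ has none. Let $m\ll m_e$ be an upper bound on
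the masses of both $\M_0$ and $\M$. Then for any symmetric $\lambda$ with
$|\lambda_{\alpha\beta}|\le1$, and to all orders in $\mu_P$, expression
(\ref{matrix}) obeys
\begin{equation}\label{lip}
|d_e(\M)-d_e(\M_0)|\le(1+3\sqrt2)\,\kappa\,\mu_P\,m\,
\big[\phi_\mu(m^2)+\phi_\tau(m^2)\big].
\end{equation}

To prove this, fix $\beta$ and set $\bar\phi=\phi_\beta(m^2)$ and
$\psi(x)=x[\phi_\beta(x^2)-\bar\phi]$. For $0\le z\le m^2$ we have
$0\le z\phi_\beta'(z)\le\phi_\beta(z)\le\bar\phi$. So $|\psi|\le m\bar\phi$ and
$|\psi'|\le2\bar\phi$ on $[-m,m]$. The symmetric matrix
$Q=\M[\phi_\beta(H)-\bar\phi]$ is the upper right block of $\psi(X)$, where
$X=\big(\begin{smallmatrix}0&\M\\ \M^\dagger&0\end{smallmatrix}\big)$. Define
$Q_0$ and $X_0$ in the same way from $\M_0$. Between eigenvectors of $X$ and
$X_0$ with eigenvalues $\xi$ and $\xi_0$, the matrix elements of
$\psi(X)-\psi(X_0)$ and $X-X_0$ are the overlap times $\psi(\xi)-\psi(\xi_0)$
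and $\xi-\xi_0$. This gives the standard estimate in the Frobenius norm,
\[
\|Q-Q_0\|\le2\bar\phi\,\|\mu_P\lambda\|\le6\mu_P\bar\phi .
\]
By symmetry $|(Q-Q_0)_{e\beta}|\le3\sqrt2\,\mu_P\bar\phi$. Together with
$|\M_{e\beta}|\le m$ and $|(Q_0)_{e\beta}|\le m\bar\phi$, this bounds the change
of $\M^*_{e\beta}Q_{e\beta}$ by $(1+3\sqrt2)\mu_Pm\bar\phi$, which proves
(\ref{lip}).

We now take the case of \cite{K}. The unperturbed masses $M_i$ are close to a
common value $m$, with $\Delta_{ij}=M_i^2-M_j^2$. The charged lepton phases are
zero, and the unperturbed mixing is bimaximal:
\begin{equation}
U_0=\begin{pmatrix}
1/\sqrt2&1/\sqrt2&0\\ -1/2&1/2&1/\sqrt2\\ 1/2&-1/2&1/\sqrt2
\end{pmatrix}{\rm diag}(e^{ia_1},e^{ia_2},1).
\end{equation}
To first order in $\mu_P$ and in the splittings, $h=U_0^\dagger(H-m^2)U_0$ has
the elements
\begin{equation}
h_{ij}=(M_i^2-m^2)\delta_{ij}+2\mu_Pm\,n_in_j\cos(a_i+a_j),\qquad
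n=\Big(\tfrac1{\sqrt2},\tfrac1{\sqrt2},\sqrt2\Big),\quad a_3=0 .
\end{equation}
To the same order (\ref{matrix}) becomes
$d_e=\kappa m^2\sum_\beta\phi'_\beta
\Ima[(U_0U_0^T)_{e\beta}(U_0^*hU_0^\dagger)_{e\beta}]$, with
$\phi'_\beta=\phi'_\beta(m^2)$. Let $\eta=a_1-a_2$. With the upper sign for
$\beta=\mu$ and the lower sign for $\beta=\tau$,
\begin{align*}
(U_0U_0^T)_{e\beta}&=\mp\frac i{\sqrt2}\,e^{i(a_1+a_2)}\sin\eta,\\
(U_0^*hU_0^\dagger)_{e\beta}&=\pm\frac{h_{22}e^{-2ia_2}-h_{11}e^{-2ia_1}}{2\sqrt2}
+\frac{h_{13}e^{-ia_1}+h_{23}e^{-ia_2}}2 .
\end{align*}
Therefore
\begin{align}
d_e=\kappa m^2\Big\{&-\tfrac18(\phi'_\tau+\phi'_\mu)\,
\big[\Delta_{21}+\mu_Pm(\cos2a_2-\cos2a_1)\big]\sin2\eta\nonumber\\
&+\sqrt2\,\mu_Pm\,(\phi'_\tau-\phi'_\mu)\sin\eta\,\cos a_1\cos a_2\Big\}.
\label{bimax}
\end{align}
At $\mu_P=0$ the moment does not depend on $M_3$, so no term in
$\Delta_{31}^2$ has been omitted. The corrections are smaller than the terms
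kept by $\Delta_{31}/m^2$ or $\mu_P/m$.

\section{Results and Discussions}

With $G_F=1.1664\times10^{-5}\ {\rm GeV}^{-2}$ and $M_W=80.37$ GeV,
\begin{equation}
\kappa=1.36\times10^{-70}\ecm/{\rm eV}^4,
\end{equation}
\begin{equation}
\phi_\mu(z)=12.16\,z\ln\frac{(2.79\ {\rm MeV})^2}z,\qquad
\phi_\tau(z)=17.81\,z\ln\frac{(11.8\ {\rm MeV})^2}z .
\end{equation}
For masses near $0.05$ eV, the difference (\ref{diff}) is about $420$ for
$\beta=\mu$ and $670$ for $\beta=\tau$. The $\tau$ term of (\ref{main}) exceeds
that of (\ref{old}) by the factor\footnote{For the inverted spectrum considered
in \cite{dGG}, their Eq.~(III.5), which is our (\ref{old}), evaluates to
$8\times10^{-83}\ecm$. The text of their preprint quotes
$8\times10^{-73}\ecm$. Our comparison is with the formula.}
\begin{equation}
16\times670\times M_W^2/m_\tau^2\simeq2\times10^7 .
\end{equation}
The muon term is negligible in (\ref{old}), but in (\ref{main}) it is
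comparable to the $\tau$ term.

Two further expectations fail for light neutrinos. First, Goldstone boson
exchange is treated as subleading in \cite{NN,K}. In the 't~Hooft--Feynman
gauge the pure $W$ diagram gives only the first commutator of (\ref{Nodd}),
which integrates to zero. In that gauge the whole leading term comes from
diagrams with a Goldstone boson. Second, the sum rule of \cite{ST} does not
hold. If only $e$ and $\mu$ mix, then $J^{ee}=J^{\mu\mu}=-J^{e\mu}$ and
$d_\tau=0$. For masses near $0.05$ eV, (\ref{cases}) gives
\begin{equation}
\frac{{\rm Re}\,d_\mu/m_\mu}{d_e/m_e}
=\frac{L_\mu-\frac56\pi^2-\frac12}{\F^{e\mu}-\F^{ee}}\simeq0.08 ,
\end{equation}
whereas the sum rule requires $-1$.

If the lightest neutrino is massless, a single pair $i,j$ contributes to
(\ref{main}). The maximum over the Majorana phase is then
\begin{equation}
\kappa\,m_im_j\,|U_{ei}U_{ej}|\;\Big|\sum_{\beta=\mu,\tau}U_{\beta i}U^*_{\beta j}
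\big[\phi_\beta(m_i^2)-\phi_\beta(m_j^2)\big]\Big| .
\end{equation}
We take $\sin^2\theta_{12}=0.307$, $\sin^2\theta_{13}=0.022$,
$\theta_{23}=45^\circ$, $m_2^2-m_1^2=7.5\times10^{-5}\ {\rm eV}^2$ and a largest
mass of $0.05$ eV. Maximizing also over the Dirac phase gives
\begin{equation}
|d_e|_{\max}=1.7\times10^{-75}\ecm\ \ \text{(normal)},\qquad
|d_e|_{\max}=2.9\times10^{-75}\ecm\ \ \text{(inverted)}.
\end{equation}
For these spectra the right side of (\ref{lip}) is $2.5\times10^{-76}\ecm$.

There is also a bound that holds for every mixing matrix. Put
$\omega_i=|U_{ei}U_{\beta i}|$, so that $\sum_i\omega_i\le1$ and
$|J^{e\beta}_{ij}|\le\omega_i\omega_j$. Let $\Omega_\pm(\xi)$ be the sums of the
$\omega_i$ for which $\phi_\beta(m_i^2)$ lies above and below $\xi$. Then
$\Omega_+\Omega_-\le\frac14$, and
\[
\sum_{i<j}\omega_i\omega_j\,|\phi_\beta(m_i^2)-\phi_\beta(m_j^2)|
=\int d\xi\,\Omega_+\Omega_-
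\le\tfrac14\big[\phi_\beta(m_{\max}^2)-\phi_\beta(m_{\min}^2)\big].
\]
Since $\phi_\beta$ is concave and $\phi_\beta(0)=0$, it follows that
\begin{equation}\label{bound}
|d_e|\le\frac\kappa4\,m_{\max}^2\sum_{\beta=\mu,\tau}
\phi_\beta(m_{\max}^2-m_{\min}^2)\le2\times10^{-71}\ecm .
\end{equation}
The number uses $m_{\max}^2-m_{\min}^2=2.5\times10^{-3}\ {\rm eV}^2$ and the
tritium limit $m_{\min}<0.45$ eV \cite{KATRIN}.

The parameters of \cite{K} are $m=2$ eV and
$\Delta_{21}=8\times10^{-5}\ {\rm eV}^2$. This mass is now excluded, and we use
it only for comparison. Here $\phi'_\mu=332$ and $\phi'_\tau=537$, and
(\ref{bimax}) reads
\begin{equation}
\frac{d_e}{10^{-72}\ecm}=-4.7\,\big[1+0.063(\cos2a_2-\cos2a_1)\big]\sin2\eta
+0.79\,\sin\eta\,\cos a_1\cos a_2 .
\end{equation}
So $|d_e|<7\times10^{-72}\ecm$ for all Majorana phases, in place of the bound
$10^{-32}\ecm$ quoted there. The element $h_{12}$, which produces the large
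shift of $\theta_{12}$, does not appear in (\ref{bimax}). At first order the
Planck scale operator acts on $d_e$ through the solar mass splitting and
through $h_{13}$ and $h_{23}$, which generate $\theta_{13}$.

We have not calculated three-loop terms. One might expect them to dominate,
because a photon loop could replace the factor $1/M_W^2$ in (\ref{main}) by
$\alpha/m_e^2$. This does not happen in the leptonic Fermi theory at order
$G_F^2$, with any number of photons. After a Fierz transformation the neutrinos
enter that theory only through the currents
$\bar\nu_\beta\gamma^\mu P_L\nu_\alpha$. The $\nu_i\nu_j$ term in the correlator
of two such currents is symmetric in $m_i,m_j$. Photons conserve flavour, so
the two currents have flavours $(\alpha\beta,\beta\alpha)$ or
$(\alpha\alpha,\beta\beta)$. In both cases the flavour factor is either real or
conjugated by $i\leftrightarrow j$, and its imaginary part cancels in the sum.

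\section{Conclusions}

The two-loop EDM induced by three light Majorana neutrinos is given by
(\ref{general}) and (\ref{cases}) for any charged lepton, and by (\ref{main})
for the electron. It arises from longitudinal $W$ exchange at momenta far below
$M_W$. The cancellation between the charged leptons is logarithmic, so the
moment is larger than the earlier estimate by $M_W^2/m_\tau^2$ times a double
logarithm. It remains far below any experimental reach and obeys (\ref{bound})
for every mixing matrix.

The moment is an explicit function (\ref{matrix}) of the neutrino mass matrix.
Its shift under a Planck scale operator obeys (\ref{lip}) to all orders and is
not enhanced by small mass splittings. For degenerate neutrinos with bimaximal
mixing the shift is given by (\ref{bimax}).

\end{document}
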